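\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\proref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\newcommand{\nat}{\mathbb N^{\times}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\UU}{\mathcal U}
\newcommand{\primes}{\mathcal P}
\newcommand{\adeles}{\mathcal A}
\newcommand{\bcheck}{\mathcal C_{\Q}}
\newcommand{\qat}{\Q^*_+}
\newcommand{\qhat}{\widehat{\qat}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\supp}{\operatorname{supp}}

\title[Primitive ideals of the Bost-Connes algebra]{The primitive ideals of the Bost-Connes algebra\\ via $p$-adic characters}
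\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Laca and Raeburn describing the primitive ideal space of the Bost-Connes Hecke $C^*$-algebra. The point is that, in an irreducible representation of dimension greater than one, the characters of some $\Q_p^*$ implement a dense subgroup of the dual action. No dilation, Morita equivalence or theory of induced representations is needed. We then apply the same argument to the action of $\Q^*$ on the full adeles.
\end{abstract}

\maketitle

\section*{Introduction}

The Hecke $C^*$-algebra $\bcheck$ of Bost and Connes \cite{bos-con} is a crossed product of the continuous functions on $\ZZ=\prod_p\Z_p$ by the multiplicative semigroup $\nat$ of positive integers \cite{bcalg,diri}. Laca and Raeburn determined its primitive ideal space in \cite[Theorem 2.8]{LR}: there is one primitive ideal for each proper subset of the primes and one for each character of $\qat$, and the topology is explicit. They pass to a Morita equivalent crossed product over the finite adeles, compute the quasi-orbit space, and apply a theorem of Williams \cite{wil}, whose hypotheses they verify using the Gootman-Rosenberg solution of the Effros-Hahn conjecture \cite{goo-ros}.

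Later work has also relied on general structure theory. The extensions to number fields by Takeishi \cite{tak} and by Bruce and Takeishi \cite{bru-tak} use Williams' theorem. Echterhoff and Laca \cite{ech-lac} treat a related algebra by combining Sierakowski's theorem on exact, essentially free actions \cite{sie} with Green's results on quasi-orbits. There are also versions of Williams' theorem for \'etale groupoids \cite{chr-nes}.

Here we shall see that for $\bcheck$ all of this can be replaced by one commutation relation. If $\chi$ is a character of $\Q_p^*$, extended by $\chi(0)=0$, then in any representation the Borel function $x\mapsto\chi(x_p)$ on $\ZZ$ gives an operator which commutes with the generating isometry $\mu_n$ up to the scalar $\chi(n)$. For an irreducible representation, the trivial character shows that $x_p$ is either almost everywhere zero or almost everywhere nonzero. If the latter holds for even one prime, the other characters show that the kernel is invariant under the dual action, and so is determined by a closed subset of $\ZZ$ (see \S\ref{dual}). The density of $\nat$ in $\ZZ$ identifies this subset, and both the list of primitive ideals and the topology follow (see \thmref{main}). Beyond the presentation of $\bcheck$ and the basic theory of $C^*$-algebras, we use only the spectral theorem and Pontryagin duality.

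The method has classical antecedents. Implementing a dense set of dual automorphisms by unitaries and then averaging is the textbook proof that the irrational rotation algebras are simple \cite[\S VI.1]{dav}, and invariance of ideals under the dual action is central to the work of Olesen and Pedersen \cite{ole-ped} and Kishimoto \cite{kis} on the Connes spectrum. The zero-one law is the usual ergodicity of the spectral measure of an irreducible representation (compare \cite{eff-hah}), and the arithmetic in \lemref{support} is a shortened form of that in \cite[Lemmas 2.3 and 2.9]{LR}; see also \cite{tak}. Our contribution is the observation that $p$-adic characters supply the required unitaries, and the proof which results from it.

Laca and Raeburn also computed the primitive ideal space for the action of $\Q^*$ on the full adeles \cite[Corollary 3.8]{LR}. In \S\ref{full}, which is not needed for \thmref{main}, we recover this result as well.

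\section{The dual action}\label{dual}

Write $\primes$ for the set of primes. In the compact ring $\ZZ=\prod_{p\in\primes}\Z_p$, the compact open sets $x+k\ZZ$ with $k\in\nat$ form a neighbourhood base at $x$, and $\nat$ is dense by the Chinese Remainder Theorem. For a function $f$ on $\ZZ$ and $n\in\nat$, put
$$
f_n(x):=f(nx),\qquad
\alpha_n(f)(x):=\begin{cases} f(x/n)&\text{if } x\in n\ZZ,\\ 0&\text{otherwise.}\end{cases}
$$
We start from the same presentation of $\bcheck$ as \cite{LR}. By \cite[Corollary 2.10]{bcalg} and the Fourier transform $C^*(\Q/\Z)\cong C(\ZZ)$ (see \cite[\S3.1]{diri}), it is the universal $C^*$-algebra generated by a unital copy of $C(\ZZ)$ and isometries $\mu_n$, $n\in\nat$, such that
\begin{equation}\label{relations}
\mu_m\mu_n=\mu_{mn}\quad\text{and}\quad \mu_nf\mu_n^*=\alpha_n(f)\quad\text{for } f\in C(\ZZ).
\end{equation}
These relations give
\begin{equation}\label{commute}
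f\mu_n=f\alpha_n(1)\mu_n=\alpha_n(f_n)\mu_n=\mu_nf_n.
\end{equation}
They also give $(\mu_k^*f\mu_l)(\mu_m^*g\mu_n)=\mu_{km}^*\alpha_m(f)\alpha_{lm}(1)\alpha_l(g)\mu_{ln}$, so the elements $\mu_m^*f\mu_n$ span a dense $*$-subalgebra.

Let $\qhat$ be the compact dual of the discrete group $\qat$. The universal property provides the continuous \emph{dual action} $\theta$ of $\qhat$ on $\bcheck$, with $\theta_\gamma(f)=f$ and $\theta_\gamma(\mu_n)=\gamma(n)\mu_n$. The average
$$
\Phi(T):=\int_{\qhat}\theta_\gamma(T)\,d\gamma
$$
sends $\mu_m^*f\mu_n$ to $f_n$ if $m=n$ and to $0$ otherwise, and hence maps $\bcheck$ into $C(\ZZ)$.

The restriction of a nondegenerate representation $\rho$ of $\bcheck$ to $C(\ZZ)$ has a spectral measure $E_\rho$, whose closed support we denote by $\supp\rho$. Thus $f\in C(\ZZ)$ lies in $\ker\rho$ exactly when it vanishes on $\supp\rho$. Our first lemma is the standard averaging argument.

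\begin{lemma}\label{average}
Let $\pi$ and $\rho$ be representations of $\bcheck$, and suppose that $\ker\pi$ is $\theta$-invariant. Then $\ker\pi\subset\ker\rho$ if and only if $\supp\rho\subset\supp\pi$.
\end{lemma}

\begin{proof}
For ``only if'', intersect the kernels with $C(\ZZ)$. Conversely, suppose $\supp\rho\subset\supp\pi$, and let $T\in\ker\pi$ be positive. By invariance, $\Phi(T)$ lies in $\ker\pi\cap C(\ZZ)$, and hence in $\ker\rho$. So for each vector $\xi$ the continuous nonnegative function $\gamma\mapsto\langle\rho(\theta_\gamma(T))\xi,\xi\rangle$ has integral zero. It therefore vanishes at $\gamma=1$, and $\rho(T)=0$.
\end{proof}

In particular, suppose that $\rho$ and the members of a family $\{\pi_i\}$ are irreducible, and that each $\ker\pi_i$ is $\theta$-invariant. Taking $\pi=\bigoplus_i\pi_i$, we find that in the hull-kernel topology
\begin{equation}\label{closure}
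\ker\rho\in\overline{\{\ker\pi_i\}}\quad\iff\quad \supp\rho\subset\overline{\textstyle\bigcup_i\supp\pi_i}.
\end{equation}

We now come to the main step. For $x\in\ZZ$, let $S(x):=\{p:x_p=0\}$.

\begin{proposition}\label{key}
For each irreducible representation $\rho$ of $\bcheck$ there is a set $S_\rho\subset\primes$ such that $S(x)=S_\rho$ for $E_\rho$-almost every $x$. If $S_\rho\neq\primes$, then $\ker\rho$ is $\theta$-invariant.
\end{proposition}

\begin{proof}
Write $\rho(f):=\int f\,dE_\rho$ for bounded Borel functions $f$. The identity $\rho(f)\rho(\mu_n)=\rho(\mu_n)\rho(f_n)$ from \eqref{commute} persists for such $f$, since the matrix coefficients of its two sides are integrals of $f$ against complex measures which agree on continuous functions.

Fix a prime $p$. Given a continuous unitary character $\chi$ of $\Q_p^*$, set $\chi(0):=0$ and
$$
U_\chi:=\int\chi(x_p)\,dE_\rho(x).
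$$
This operator commutes with $\rho(C(\ZZ))$, and because $\chi(nx_p)=\chi(n)\chi(x_p)$, it satisfies
\begin{equation}\label{weyl}
U_\chi\,\rho(\mu_n)=\chi(n)\,\rho(\mu_n)\,U_\chi.
\end{equation}
Taking $\chi$ trivial shows that the projection $E_\rho(\{x:x_p\neq0\})$ commutes with the range of $\rho$, and so is $0$ or $1$. Let $S_\rho$ be the set of primes for which it is $0$. Since $\primes$ is countable, the first assertion follows.

Now suppose $p\notin S_\rho$. Then every $U_\chi$ is unitary, and \eqref{weyl} gives
$$
\rho(\theta_\gamma(T))=U_\chi\rho(T)U_\chi^*\quad\text{for } \gamma=\chi|_{\qat}\text{ and } T\in\bcheck.
$$
The restrictions $\chi|_{\qat}$ form a subgroup of $\qhat$. It separates the points of $\qat$, because $\qat$ embeds in $\Q_p^*$, and so it is dense by Pontryagin duality. Thus for $T\in\ker\rho$ the continuous function $\gamma\mapsto\rho(\theta_\gamma(T))$ vanishes on a dense set, and hence everywhere.
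\end{proof}

\section{The primitive ideals of $\bcheck$}\label{prim}

It remains to find the supports. For $S\subset\primes$ and finite $F\subset\primes$, let
$$
\ZZ_S:=\{x\in\ZZ:x_p=0\text{ for all } p\in S\}\quad\text{and}\quad \ZZ^F:=\ZZ_{\primes\setminus F}.
$$
Then $\ZZ_S$ is the closure of the union of those $\ZZ^F$ for which $F\cap S=\emptyset$.

\begin{lemma}\label{support}
If $\rho$ is irreducible and $S=S_\rho$, then $\supp\rho=\ZZ_S$.
\end{lemma}

\begin{proof}
By \proref{key}, $K:=\supp\rho$ is contained in $\ZZ_S$ and contains a point $a$ with $S(a)=S$. For compact open $W\subset\ZZ$ we have $1_{nW}=\mu_n1_W\mu_n^*$, so $\rho(1_W)\neq0$ if and only if $\rho(1_{nW})\neq0$. Letting $W$ run through the sets $x+k\ZZ$, we see that $x\in K$ if and only if $nx\in K$. Since $\nat$ is dense and $K$ is closed, this implies $\ZZ K\subset K$.

Let $F$ be finite and disjoint from $S$. Taking out of $a$ the appropriate power of each prime in $F$, write $a=nb$ with $n\in\nat$, $b\in\ZZ$ and $b_p\in\Z_p^*$ for $p\in F$. Then $b\in K$, so $\ZZ^F\subset\ZZ b\subset K$. Hence $\ZZ_S\subset K$.
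\end{proof}

Next we recall the representations and the parameter space which appear in \cite{LR}. Each $\gamma\in\qhat$ gives a one-dimensional representation $\varepsilon_0\times\gamma$, in which $f\mapsto f(0)$ and $\mu_n\mapsto\gamma(n)$. For nonzero $a\in\ZZ$, the operators
$$
\pi_a(f)e_r=f(ra)e_r\quad\text{and}\quad V_ne_r=e_{nr}
$$
on $\ell^2(\{r\in\qat:ra\in\ZZ\})$ satisfy \eqref{relations}, and give a representation $\pi_a\times V$.

\begin{lemma}\label{irreducible}
For $a\neq0$, the representation $\rho=\pi_a\times V$ is irreducible, and $S_\rho=S(a)$.
\end{lemma}

\begin{proof}
Since some $a_p$ is nonzero, the points $ra$ are distinct, and $E_\rho(\{ra\})$ is the projection onto $\C e_r$. So an operator in the commutant has the form $e_r\mapsto d_re_r$. Commuting with $V_n$ forces $d_{nr}=d_r$, whence $d_{m/n}=d_m=d_1$ and the operator is scalar. Finally, $E_\rho$ is concentrated on the points $ra$, and $S(ra)=S(a)$.
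\end{proof}

The \emph{power-cofinite topology} on $2^\primes$ has as a base the sets $\{T:T\cap F=\emptyset\}$ with $F$ finite. Thus $S$ lies in the closure $\overline B$ of $B\subset2^\primes$ exactly when every finite set disjoint from $S$ is disjoint from some $T\in B$. The space $(2^\primes\times\qhat)/_\sim$ is the quotient obtained by collapsing $\{S\}\times\qhat$ to a point for each $S\neq\primes$; as a set it is $(2^\primes\setminus\{\primes\})\sqcup\qhat$. The point $\primes$ is closed in $2^\primes$ and lies in the closure of every point. So the saturated closed sets are the products $\{\primes\}\times N$ and $B\times\qhat$ with $N$ and $B$ closed, and in the quotient:
\begin{enumerate}
\item[(a)] $\qhat$ is closed and has its usual topology;
\item[(b)] the closure of a nonempty $B\subset2^\primes\setminus\{\primes\}$ is $(\overline B\setminus\{\primes\})\sqcup\qhat$.
\end{enumerate}
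These two properties determine the closure of every subset.

\begin{theorem}[Laca and Raeburn]\label{main}
For every nonzero $a\in\ZZ$ the representation $\pi_a\times V$ is irreducible, and its kernel $I_S$ depends only on the proper subset $S=S(a)$ of $\primes$. The assignments
$$
S\mapsto I_S\quad\text{and}\quad\gamma\mapsto\ker(\varepsilon_0\times\gamma)
$$
define a homeomorphism from $(2^\primes\times\qhat)/_\sim$ onto $\Prim\bcheck$.
\end{theorem}

\begin{proof}
Let $\rho$ be irreducible. Its kernel determines its support, and hence, by \lemref{support}, determines $S_\rho$. Conversely, two irreducible representations with the same set $S\neq\primes$ have the same support and, by \proref{key}, have $\theta$-invariant kernels; by \lemref{average} these kernels are equal. Every proper subset $S$ is $S(a)$ for some $a\neq0$, and by \lemref{irreducible} the common kernel is $\ker(\pi_a\times V)$.

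We have $S_\rho=\primes$ exactly when $\rho$ factors through the quotient of $\bcheck$ obtained by setting $f=f(0)1$ for all $f\in C(\ZZ)$. There the relations \eqref{relations} say only that $\mu$ is a unitary representation of $\nat$, so this quotient is $C^*(\qat)=C(\qhat)$. Hence our map is a bijection, and (a) holds in $\Prim\bcheck$.

To verify (b), let $Y$ be the closure of $\bigcup_{T\in B}\ZZ_T$. By \eqref{closure}, the closure of $\{I_T:T\in B\}$ contains every $\ker(\varepsilon_0\times\gamma)$, because $0\in Y$, and contains $I_S$ exactly when $\ZZ_S\subset Y$. If $S\in\overline B$, then $\ZZ^F\subset Y$ for every finite $F$ disjoint from $S$, so $\ZZ_S\subset Y$. If $S\notin\overline B$, then some finite $F$ disjoint from $S$ meets every $T\in B$. In this case $Y$ lies in the closed set $\bigcup_{p\in F}\{x:x_p=0\}$, and $\ZZ_S$ does not.
\end{proof}

\begin{remark}
The supplement \cite[Proposition 2.10]{LR} is now immediate. If $S(a)=\emptyset$, then \lemref{average} puts $\ker(\pi_a\times V)$ inside the kernel of every representation, so $\pi_a\times V$ is faithful; otherwise $\pi_a$ is not faithful on $C(\ZZ)$. The atoms of the spectral measure of $\pi_a$ are the points of $\qat a\cap\ZZ$, so $\pi_b\times V$ can be unitarily equivalent to $\pi_a\times V$ only if $b=sa$ for some $s\in\qat$, and then $e_r\mapsto e_{rs}$ is an equivalence.
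\end{remark}

\section{The crossed product over the full adeles}\label{full}

Let $\adeles=\adeles_f\times\R$ be the adele ring, in which $\adeles_f=\bigcup_kk^{-1}\ZZ=\Q+\ZZ$. Put $\PP:=\primes\cup\{\infty\}$ and $\Q_\infty:=\R$, and define $S(x)$, $\adeles_S$ and $\adeles^F$ as before, using $\PP$ in place of $\primes$. Again $\adeles_S$ is the closure of the union of the $\adeles^F$ with $F\cap S=\emptyset$. The set $\adeles^*$ of invertible adeles is the disjoint union of the translates $r\UU$, $r\in\Q^*$, of $\UU:=\ZZ^*\times\R^*_+$. We give $\UU$ the product topology, which is also its topology as a subset of $\adeles$.

The crossed product $C_0(\adeles)\rtimes\Q^*$ is the closed span of the elements $f\mu_r$, where the $\mu_r$ are now unitary multipliers satisfying $f\mu_r=\mu_rf_r$. Averaging over the dual action maps it into $C_0(\adeles)$, and $\Q^*$ embeds in $\Q_p^*$ for every $p\in\PP$. Nothing else was used in proving \lemref{average}, \eqref{closure} and \proref{key}, so they hold for this algebra too. For $a\neq0$, the proof of \lemref{irreducible} shows that $M_a(f)e_r=f(ra)e_r$ and $\lambda_se_r=e_{sr}$ define an irreducible representation $M_a\times\lambda$ on $\ell^2(\Q^*)$. Its support is $\overline{\Q^*a}$, and the support of any representation is $\Q^*$-invariant.

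The next lemma collects the facts about orbits which we need. They are due to Laca and Raeburn \cite[\S3]{LR}; for number fields, part (1) is deduced in \cite{bru-tak} from strong approximation and work of Lagarias and Neshveyev. We obtain (1) and (2) from a single elementary observation.

\begin{lemma}\label{orbits}
Let $a\in\adeles$, let $C\subset\UU$ be nonempty, and put $\delta:=\inf\{c_\infty:c\in C\}$.
\begin{enumerate}
\item[(1)] If $a$ is not invertible, then $\overline{\Q^*a}=\adeles_{S(a)}$.
\item[(2)] If $\delta=0$, then $\Q^*C$ is dense in $\adeles$.
\item[(3)] If $\delta>0$, then the closure of $\Q^*C$ is $\Q^*\overline C$, where $\overline C$ is the closure in $\UU$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any adele $x$, the rationals $r$ with $x_f-r\in\ZZ$ form a coset of $\Z$, and at least two of them satisfy $x_\infty-r\in[0,2]$. So $\adeles=\Q^*+D$ for the compact set $D:=\ZZ\times[0,2]$. It follows that
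\begin{equation}\label{shrink}
y_k\to0\quad\Longrightarrow\quad\textstyle\bigcap_ky_k\adeles\subset\overline{\bigcup_k\Q^*y_k}.
\end{equation}
Indeed, if $x=y_k(r_k+d_k)$ with $r_k\in\Q^*$ and $d_k\in D$, then $y_kd_k\to0$, and so $r_ky_k\to x$.

For (1), we may assume $a_f\in\ZZ$. If $a_\infty=0$, take $y_k=k!\,a$. Otherwise some $a_p$ vanishes or infinitely many primes divide $a_f$. In either case $a_f$ is divisible in $\ZZ$ by integers $m_k\geq k\cdot k!$, and we take $y_k=(k!/m_k)a$. By \eqref{shrink}, $\overline{\Q^*a}$ contains $a\adeles$, which contains $\adeles^F$ for every finite $F$ disjoint from $S(a)$. Thus $\overline{\Q^*a}\supset\adeles_{S(a)}$, and the reverse inclusion is clear.

For (2), choose $c_k\in C$ with $k!\,(c_k)_\infty\to0$, and apply \eqref{shrink} to the invertible adeles $y_k=k!\,c_k$.

For (3), note that $\overline C$ is closed in $\ZZ^*\times[\delta,\infty)$, and hence in $\adeles$. The open sets $k^{-1}\ZZ\times(-k,k)$ cover $\adeles$, and the $k$th meets $r\overline C$ only if $r\in k^{-1}\Z$ and $|r|<k/\delta$. So $\Q^*\overline C$ is a locally finite union of closed sets, and is closed.
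\end{proof}

\begin{theorem}[Laca and Raeburn]\label{fullthm}
The assignments
$$
\gamma\mapsto\ker(\varepsilon_0\times\gamma),\qquad S(a)\mapsto\ker(M_a\times\lambda),\qquad u\mapsto\ker(M_u\times\lambda),
$$
in which $a$ is nonzero and not invertible, define a bijection from $\widehat{\Q^*}\sqcup(2^\PP\setminus\{\PP\})\sqcup\UU$ onto $\Prim(C_0(\adeles)\rtimes\Q^*)$. In these terms the topology is as follows.
\begin{enumerate}
\item[(1)] The set $\widehat{\Q^*}$ is closed and has its usual topology.
\item[(2)] A nonempty set $B\subset2^\PP\setminus\{\PP\}$ is dense if its power-cofinite closure $\overline B$ is $2^\PP$, and otherwise has closure $\widehat{\Q^*}\sqcup(\overline B\setminus\{\PP\})$.
\item[(3)] A nonempty set $C\subset\UU$ is dense if $\inf\{c_\infty:c\in C\}=0$, and otherwise has the same closure as it has in $\UU$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rho$ be irreducible and $S=S_\rho$. The spectral projection of a $\Q^*$-invariant Borel set commutes with the range of $\rho$, and so is $0$ or $1$. If $E_\rho(\adeles^*)=0$, then $\supp\rho$ lies in $\adeles_S$ and contains a noninvertible $a$ with $S(a)=S$; by \lemref{orbits}(1) it equals $\adeles_S$. If $E_\rho(\adeles^*)=1$, then $W\mapsto E_\rho(\Q^*W)$ is a $\{0,1\}$-valued probability measure on the separable metrisable space $\UU$, and so is the point mass at some $u$; by \lemref{orbits}(3), $\supp\rho=\Q^*u$.

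The sets $\adeles_S$ and $\Q^*u$ are all distinct. As in \thmref{main}, the support $\adeles_\PP=\{0\}$ accounts for a closed copy of $\widehat{\Q^*}$. Each of the others determines $\ker\rho$, by \proref{key} and \lemref{average}, and is the support of the corresponding $M_a\times\lambda$ or $M_u\times\lambda$, by \lemref{orbits}. (For $S=\emptyset$, a suitable $a$ is given by $a_p=p$ and $a_\infty=1$.) This gives the bijection and (1).

Part (3) follows from \eqref{closure} and parts (2) and (3) of \lemref{orbits}. For (2), let $Y$ be the closure of $\bigcup_{T\in B}\adeles_T$. The last paragraph of the proof of \thmref{main} shows that $\adeles_S\subset Y$ if and only if $S\in\overline B$. If $\overline B=2^\PP$, then $Y\supset\adeles_\emptyset=\adeles$. If not, some finite $F$ meets every $T\in B$, so $Y\subset\bigcup_{p\in F}\{x:x_p=0\}$ contains no invertible adele. Now apply \eqref{closure}.
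\end{proof}

\end{document}
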